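\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,float}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\title{Covering a Fast Robber with One Formation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
In the game of Covering, cops of speed $1$ must have one of their number on a robber of speed $2$ at the end of every round. Answering a question of Bollob\'as and Leader, Gillott found a recursive strategy with which $O(n^{1.999})$ cops win on the grid $[n]^2$. We give a short direct proof, with $O(n^{1.998})$ cops. They keep a single explicit formation, dense in the middle and sparse further out, and re-centre it on the robber at regular intervals. Separately, we combine this idea with Gillott's recursion to lower the bound to $n^{3/2+o(1)}$.
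\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}
In Cops and Robbers, a game due to Nowakowski and Winkler \cite{NW} and to Quilliot \cite{Q}, a team of cops chases a robber along the edges of a graph and wins by landing on him once. If the robber is faster than the cops, the game is already difficult on a grid; see \cite{F,BBNS}.

This note is about Covering, where the cops must land on the robber every time. The board is $[n]^2$ with the $l_\infty$ distance, and the cops take up their positions knowing where the robber starts. In each round the robber moves a distance at most $2$, and then every cop moves a distance at most $1$. Cops may share a vertex. They win if every round ends with a cop on the robber's vertex. (It does not matter who picks the robber's start, as the cops can pretend that he has walked there from anywhere else.)

Filling the board takes $n^2$ cops, and Bollob\'as and Leader asked whether $o(n^2)$ are enough (see \cite{G}). Gillott \cite[Theorems 1.1 and 1.2]{G} proved that $\Omega(n^{1.357})$ cops are necessary and that $O(n^{1.999})$ are sufficient. We know of no other proof of a subquadratic bound. His is an induction, in which $224$ teams look after $225$ sub-squares. Each sub-square runs a simulated game between phantom cops and a phantom robber. The vacancy is moved at times, and along routes, that depend on where the robber is, and each displaced team must then catch up with the phantoms in its new sub-square.

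In Section 1 we prove Gillott's upper bound, with a slightly smaller exponent, without induction or simulated games and with no cases to distinguish. The robber is covered simply because every vertex near him holds a cop who is standing still. We keep one idea from Gillott's proof, his `fast hole': when cops along a path each advance one place, the effect is to carry a cop from one end to the other.

Section 2 is not needed for this proof. There we bring the recursion back, and show in Theorem 2.1 that $n^{3/2+o(1)}$ cops suffice.

\section{Covering on $[n]^2$}
We cut the plane into blocks and picture the number of cops in a block as a height. Our formation is a stack of square layers, all centred near the robber. It is tall enough in the middle for the blocks there to be completely filled.

To shift a layer of radius $r$ and thickness $w$ by a few blocks, we must carry about $rw$ cops from its back edge to its front edge. Relaying them round its perimeter takes no longer than walking from one block to the next, provided that the height along the perimeter is at least about $rw$. Different layers have different perimeters, so they can all be shifted at once, and nobody in the middle has to move. Thus the height may grow by a factor $1+c/r$ with each step inwards. This compounds to a power of the radius, which is our saving.

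\begin{theorem}
The cops have a winning strategy for Covering on $[n]^2$ that uses $O(n^{1.998})$ cops.
\end{theorem}

\begin{proof}
We let the cops walk anywhere in $\mathbb Z^2$. This is harmless, since replacing each cop's position by the nearest vertex of $[n]^2$ keeps his moves legal.

Put $m=\lceil n^{0.666}\rceil$ and $L=\lceil n^{0.334}\rceil$. Tile the plane with $L$ by $L$ \emph{blocks}, indexed by $\mathbb Z^2$ so that the board lies in the blocks of $[m]^2$. The distance between two blocks is the $l_\infty$ distance between their indices. Divide time into \emph{phases} of $2L$ rounds. In one phase a cop can reach any vertex of his own or an adjacent block, while the robber stays within distance $4$ of the block where he began it.

For $p\in[m]^2$ and $1\le i\le m$, let $S_i(p)$ be the square of blocks within distance $8i+4$ of $p$. A \emph{formation at $p$} consists of a base of $201m$ cops in each block of $[-20m,20m]^2$ and, for every $i$, a layer of
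\[
w_i=\lfloor (m/i)^{1.005}\rfloor
\]
further cops in each block of $S_i(p)$. The cops in a block occupy as many different vertices as they can. Each layer has at most $(m/i)^2(25i)^2=625m^2$ cops, so the total, which does not depend on $p$, is $O(m^3)=O(n^{1.998})$.

The base and the layers $i,\dots,m$ have combined height
\begin{equation}\label{height}
201m+\sum_{j=i}^m w_j\ \ge\ 200m+\int_i^m (m/x)^{1.005}\,dx\ =\ 200\,i\,(m/i)^{1.005}.
\end{equation}
In particular each block of $S_1(p)$ holds at least $200m^{1.005}\ge L^2$ cops, and so has a cop on every vertex.

Suppose that a phase begins with the cops in formation at $p$ and the robber in a block $q$ within distance $4$ of $p$; initially we take $p=q$. We show that during this phase the cops can get into formation at $q$, while all those in blocks within distance $8$ of $p$ stand still. This will prove the theorem: the robber spends the phase in those blocks, which are full, and he ends it within distance $4$ of $q$, so we can repeat.

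Let $R_i$ be the ring of blocks whose distance from $p$ lies in $(8i,8i+8]$; see Figure 1. It lies under the base and under every layer $j>i$, so by \eqref{height} each of its blocks holds at least $(200i-1)w_i$ cops. The sets $S_i(p)\setminus S_i(q)$ and $S_i(q)\setminus S_i(p)$ both lie in $R_i$, and they have the same size, which is at most
\[
(16i+9)^2-(16i+5)^2=128i+56\le 200i-1.
\]
Pair the blocks of the first set with those of the second, and join each pair by a path of blocks in $R_i$, directed from the first set to the second. For each path, let every block but the last send $w_i$ of its cops to the next block. There are at most $200i-1$ paths, so no block is asked for more cops than it has at the start of the phase. The net effect on the numbers of cops is to move layer $i$ from $S_i(p)$ to $S_i(q)$.

The rings $R_1,\dots,R_m$ are disjoint, so we can do this for all $i$ at once. Each cop is bound for his own or an adjacent block and can reach any vertex of it, so the cops can also finish spread out as required. Finally, the blocks within distance $8$ of $p$ lie in no ring and are already full, so their cops stand still.
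\end{proof}

\begin{figure}[H]
\centering
\begin{tikzpicture}
\fill[gray!25] (-2.4,-2.4) rectangle (2.4,2.4);
\fill[white] (-1.6,-1.6) rectangle (1.6,1.6);
\draw (-2,-2) rectangle (2,2);
\draw[dashed] (-1.7,-2) rectangle (2.3,2);
\draw[->,very thick] (-1.85,0) -- (-1.85,1.8) -- (2.15,1.8) -- (2.15,0);
\fill (0,0) circle (1.5pt) node[below] {$p$};
\fill[red] (0.3,0) circle (1.5pt) node[below] {$q$};
\end{tikzpicture}
\caption{The ring $R_i$ (grey), the squares $S_i(p)$ (solid) and $S_i(q)$ (dashed), and one path}
\end{figure}

Note that these cops only need to look at the robber once in each phase.

\section{A smaller exponent}
Let $f(n)$ be the least number of cops that win Covering on $[n]^2$. Moving cops to the nearest vertex of a smaller board shows that $f$ is non-decreasing.

We now make three savings. We use diamonds in place of squares, and we send cops both ways round each perimeter. Also, rather than filling a central block, we guard it with $f(L)$ cops. For this last step we use the phantoms, and the method of catching them, from the proof of \cite[Theorem 1.2]{G}.

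\begin{theorem}
For every $\epsilon>0$ we have $f(n)=O(n^{3/2+\epsilon})$.
\end{theorem}

\begin{proof}
Fix $0<\alpha<1/2$, and let $K\ge20$ be an integer that is large in terms of $\alpha$. We show that there is a constant $C=C(\alpha)$ with
\begin{equation}\label{rec}
f(mL)\le C\bigl(m^{2-\alpha}f(L)+m^3\bigr)\qquad\text{for all } m\ge K,\ L\ge1.
\end{equation}
This is enough. Given $\beta>2-\alpha$, fix $m\ge K$ with $Cm^{2-\alpha}\le m^\beta$. Iterating \eqref{rec} gives $f(m^j)=O(m^{\beta j})$, and hence $f(n)=O(n^\beta)$.

We use $L$ by $L$ blocks as before, but phases now last $L$ rounds. In a phase a cop can enter any adjacent block, and the robber's block changes by at most $2$ in each co-ordinate. We count cops in \emph{squads} of size $k=\lceil Kf(L)/m^{1+\alpha}\rceil$. Write $|\cdot|$ for the $l_1$ norm, and let $D_i(p)=\{z:|z-p|\le i\}$.

A formation at $p\in[m]^2$ now has $\lceil(1+1/\alpha)m\rceil$ squads in each block of $[-3m,3m]^2$ and, for $K\le i\le m$, a further $w_i=\lfloor(m/i)^{1+\alpha}\rfloor$ squads in each block of $D_i(p)$. We do not prescribe positions within blocks. This uses $O(m^3k)$ cops, as \eqref{rec} allows. Integrating as in \eqref{height}, a block $z$ with $|z-p|=r\le m+4$ holds at least
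\begin{equation}\label{height2}
\alpha^{-1}m^{1+\alpha}\max(r,K)^{-\alpha}
\end{equation}
squads. (For $r>m$ the base alone gives this.)

In each phase we again move the formation from $p$ to the block $q$ in which the robber began the phase. Consider layer $i$. Call the blocks of $D_i(p)\setminus D_i(q)$ sources and those of $D_i(q)\setminus D_i(p)$ sinks. Shifting $D_i(p)$ by one horizontal, vertical or diagonal step uncovers $2i+1$ blocks, so there are at most $4i+2$ sources, and equally many sinks. The blocks with $|z-p|=i$ form a cycle $Z_i$ of diagonal steps. As $|p-q|\le4$, we can join each source and each sink to $Z_i$ by a \emph{spur}, a shortest path of horizontal and vertical steps, which has length at most $4$. Each block lies on $O(1)$ of these spurs.

Pair the sources with the sinks, and for each pair send one unit of flow along the first spur, clockwise round $Z_i$, and along the second spur. Every edge of $Z_i$ carries between $0$ and $4i+2$ units. Now subtract a clockwise circulation of $2i+1$ units, so that every edge carries at most $2i+1$ units in one direction or the other. The signed flows on consecutive edges differ by $O(1)$. Hence a block of $Z_i$ sends out at most $2i+O(1)$ units in all, while any other block sends out $O(1)$. Taking each unit to be $w_i$ squads moves layer $i$ to $D_i(q)$.

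A block with $|z-p|=r$ is used only by layers with $|i-r|\le4$, and lies on $Z_i$ only if $i=r$. So it is used only if $K-4\le r\le m+4$, and then it sends out at most $(2r+O(1))(m/r)^{1+\alpha}$ squads, with an absolute implied constant. Since $2<1/\alpha$, this is less than \eqref{height2} once $K$ is large. Thus all the layers can be moved in the same phase.

It remains to cover the robber. The vertex of a given block nearest to him moves at speed at most $2$, so we may imagine $f(L)$ phantom cops in that block who cover this vertex throughout the game. Call a block $z$ \emph{quiet} in a phase if $|z-p|\le12$, where $p$ is the centre at the start of that phase. A quiet block takes no part in the flows, and by \eqref{height2} it holds at least $f(L)$ cops. For as long as it stays quiet, we assign one of them to each phantom, to step towards the phantom's new position in both co-ordinates. In each co-ordinate he moves in one direction until he agrees with the phantom, and he agrees from then on. So he joins his phantom within one phase.

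The block containing the robber is always within $4$, in each co-ordinate, of the centre at the start of the current phase, and within $6$ of the centre at the start of the previous one. It is therefore quiet in both phases, and real cops stand on all its phantoms. For the first phase, we simply start the assigned cops on their phantoms. Hence the robber is always covered, which proves \eqref{rec}.
\end{proof}

\section{Open Questions}
Gillott \cite{G} suggested that $f(n)$ is probably nearer to $n^2$ than to $n$. His lower bound and Theorem 2.1 place the exponent between $1.357$ and $1.5$. We have no reason to think that diamonds are the best shape for the layers, so there may be room for a better formation.

\begin{question}
Is there a constant $c>0$ such that $O(n^{3/2-c})$ cops win Covering on $[n]^2$?
\end{question}

\end{document}
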